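\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbip}{d_{bip}}
\newcommand{\alg}{\textsc{Pair-Test}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}
\newtheorem{rem}[theo]{Remark}

\title{A Short Proof for Tolerant Bipartiteness Testing in Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh, Mishra, Raychaudhury and Sen [ICALP'22] showed that $\tOh(1/\eps^3)$ adjacency queries and $2^{\tOh(1/\eps)}$ time suffice to tell graphs that are $\eps$-close to bipartite from graphs that are $(2+\Omega(1))\eps$-far. We give a short proof of this theorem. Each vertex reads its neighbors in a labelled random sample two at a time, and takes the side opposite to the first pair whose labels agree. The analysis treats all vertices alike, and the factor $2$ comes from the inequality $2ab\le a^2+b^2$. The proof also removes the logarithmic factors, giving $\Oh(1/\eps^3)$ queries and $2^{\Oh(1/\eps)}$ time. In an appendix, which the main proof does not use, we obtain the same bounds with $1+\Omega(1)$ in place of $2+\Omega(1)$.
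\end{abstract}

\section{Introduction}\label{sec:intro}

A property tester reads a small part of its input and decides whether the input has a given property or is far from having it. Goldreich, Goldwasser and Ron~\cite{GGR98} began the study of such algorithms for dense graphs, with bipartiteness among their first examples. A \emph{tolerant} tester, in the sense of Parnas, Ron and Rubinfeld~\cite{PRR06}, must also accept inputs that are close to the property. This paper gives a simpler proof of the theorem of Ghosh, Mishra, Raychaudhury and Sen~\cite{GMRS22} on tolerant testing of bipartiteness. We measure distance as they do.

\begin{defi}[Bipartite distance]
A \emph{bipartition} of a graph $G=(V,E)$ is a map $f:V\to\{-1,+1\}$. An edge $\{u,v\}$ is \emph{monochromatic} under $f$ if $f(u)=f(v)$. Counting each such edge once in each direction, put
\[
\dbip(G,f):=\bigl|\{(u,v)\in V^2:\{u,v\}\in E,\ f(u)=f(v)\}\bigr|,
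\qquad
\dbip(G):=\min_f \dbip(G,f).
\]
\end{defi}

\begin{theo}[Main result]\label{theo:main}
Let $\eps\in(0,1)$. With query access to the adjacency matrix of an $n$-vertex graph $G$, one can distinguish $\dbip(G)\le\eps n^2$ from $\dbip(G)\ge(2+\Omega(1))\eps n^2$, with probability at least $\frac9{10}$, using $\Oh(1/\eps^2)$ sampled vertices, $\Oh(1/\eps^3)$ queries and $2^{\Oh(1/\eps)}$ time.
\end{theo}

\subsection{Our result in the context of literature}

Without tolerance, bipartiteness can be tested with $\tOh(1/\eps^3)$ queries~\cite{GGR98}, and in fact with $\tOh(1/\eps^2)$~\cite{AK02}. Non-adaptive testers need $\Omega(1/\eps^2)$ queries and adaptive ones need $\Omega(1/\eps^{3/2})$~\cite{BT04}.

Tolerant testers can be obtained from additive estimates of \textsc{MaxCut}. The sampling theorems of~\cite{AFKK03,MS08} lead to $\tOh(1/\eps^6)$ queries. Recently Bei and Wu~\cite{BW26}, Bender and Krauthgamer~\cite{BK26} and He~\cite{He26} proved that a random induced subgraph on $\Oh(1/\eps^2)$ vertices is enough, which gives $\Oh(1/\eps^4)$ queries. This is optimal for non-adaptive additive estimation~\cite{BW26,He26}, but it does not yield Theorem~\ref{theo:main}.

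The closest work is~\cite{GMRS22}, which contains the only earlier proof that we know of the $\tOh(1/\eps^3)$ bound. For the gap $\eps$ versus $(2+k)\eps$, the bounds compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
 & sampled vertices & queries & time\\ \hline
\cite{GMRS22} & $\Oh\bigl(\frac{1}{k^5\eps^2}\log\frac1{k\eps}\bigr)$ & $\Oh\bigl(\frac{1}{k^8\eps^3}\log^2\frac1{k\eps}\bigr)$ & $2^{\Oh(\frac1{k^3\eps}\log\frac1{k\eps})}$\\
Theorem~\ref{theo:tech} & $\Oh\bigl(\frac{1}{k^3\eps^2}\bigr)$ & $\Oh\bigl(\frac{1}{k^5\eps^3}\bigr)$ & $2^{\Oh(\frac1{k\eps})}$
\end{tabular}
\end{center}

We keep the outer structure of their algorithm, which goes back to~\cite{GGR98}: try every labelling of a few small samples, extend each labelling to the graph by a local rule, and evaluate the extensions on random pairs. Our soundness proof is their union bound. What changes is the local rule, and with it the completeness proof, which is most of their paper. They use a majority vote with a margin. To analyze it, they sort the vertices of an optimal bipartition into heavy ones and two types of balanced ones, prove concentration bounds for the votes, and bound the cost of each class separately. We replace all of this by one short computation, Lemma~\ref{lem:pair}.

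As a way of sampling, our rule is classical. It is Wald's sequential test~\cite{Wal45} stopped at a lead of two. It is also von Neumann's coin procedure~\cite{vN51} with the equal pairs kept instead of the unequal ones, and acting only when two random neighbors agree is the step of two-sample voting~\cite{CER14}. Our contribution is the observation that its error probability fits the bipartite distance and gives the factor $2$ directly.

\subsection{Other related works}

Bipartiteness testing has also been studied for bounded-degree graphs~\cite{GR99} and for general graphs~\cite{KKR04}. Yoshida~\cite{Yos26} gives a tolerant tester in the adjacency-list model. In those models the query complexity grows with $n$.

\subsection{Organization}

Section~\ref{sec:overview} outlines the argument, Section~\ref{sec:algo} gives the algorithm, and Section~\ref{sec:correct} proves it correct. Section~\ref{sec:conclusion} has closing remarks. Appendix~\ref{sec:one} treats all factors greater than $1$. Appendix~\ref{sec:prob} states the Chernoff bound, the only result we quote without proof besides Markov's inequality.

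\subsection{Notations}

The graph $G=(V,E)$ is simple and has $n$ vertices. We write $A$ for its adjacency matrix, so $A(v,v)=0$, and $N(v)$ for the neighborhood of $v$. We put $[t]=\{1,\dots,t\}$ and
\[
\delta(f):=\dbip(G,f)/n^2 .
\]
Random vertices are always uniform and independent, so repetitions may occur. Thus $\delta(f)$ is the probability that two random vertices form a monochromatic edge under $f$. Sampling a vertex and making a query take unit time.

\section{Overview of the proof of Theorem~\ref{theo:main}}\label{sec:overview}

Theorem~\ref{theo:main} is the case of constant $k$ in the following statement.

\begin{theo}\label{theo:tech}
Let $\eps\in(0,1)$ and $k\in(0,1]$. The non-adaptive algorithm \alg$(G,\eps,k)$ accepts if $\dbip(G)\le\eps n^2$ and rejects if $\dbip(G)\ge(2+k)\eps n^2$, in each case with probability at least $\frac9{10}$. It samples $\Oh\bigl(\frac1{k^3\eps^2}\bigr)$ vertices, makes $\Oh\bigl(\frac1{k^5\eps^3}\bigr)$ queries, and runs in time $2^{\Oh(\frac1{k\eps})}$.
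\end{theo}

The analysis in~\cite{GMRS22} allows $k\le100$. Any $k>1$ is covered by running the algorithm with $k=1$.

\subsection{Brief description of the algorithm}

We draw $\Oh(1/k)$ samples of $s=\Oh(\frac1{k\eps})$ vertices each. Every labelling of a sample by signs defines a \emph{candidate} bipartition of $G$, in which a vertex takes the side opposite to its first agreeing pair of sampled neighbors. We estimate $\delta$ for all candidates on one set of random pairs, and accept if some estimate is small.

\subsection{Completeness}

Label a sample by a bipartition $f$. Suppose a vertex has $an$ neighbors on its own side and $bn$ on the other side. Its first agreeing pair points the wrong way with probability $a^2/(a^2+b^2)$, and moving the vertex adds at most $2bn$ to $\dbip$. Since $2b\cdot a^2/(a^2+b^2)\le a$, the expected addition is at most $an$, which is what the vertex already contributes to $\dbip(G,f)$. So the distance at most doubles in expectation. A vertex may also find no agreeing pair, but this is likely only if its degree is small, and then moving it is cheap.

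\subsection{Soundness}

If $G$ is far from bipartite, then every candidate has many monochromatic edges. There are few enough candidates for a union bound to show that all the estimates are large.

\section{Algorithm for Tolerant Bipartite Testing (Proof of Theorem~\ref{theo:tech})}\label{sec:algo}

\begin{defi}[Pair rule]\label{defi:rule}
Let $X=(x_1,\dots,x_s)\in V^s$ and $\sigma\in\{-1,+1\}^s$. The bipartition $g_{X,\sigma}$ is defined at a vertex $v$ as follows. List, in order, the labels $\sigma_j$ for which $x_j\in N(v)$. Group them into pairs: first with second, third with fourth, and so on. Find the first pair whose two labels are equal, and let $g_{X,\sigma}(v)$ be the opposite sign. If there is no such pair, let $g_{X,\sigma}(v)=+1$.
\end{defi}

The rule applies to every vertex, including those of $X$. The $s$ entries $A(v,x_j)$ determine $g_{X,\sigma}(v)$ for all $\sigma$ at once.

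\subsection*{Formal description of algorithm \alg$(G,\eps,k)$}

Set
\[
s=\Bigl\lceil\frac{32}{k\eps}\Bigr\rceil,\qquad
t=\Bigl\lceil\frac{30}{k}\Bigr\rceil,\qquad
K=t\,2^s,\qquad
m=\Bigl\lceil\frac{432}{k^2\eps}\ln(20K)\Bigr\rceil .
\]
\begin{description}
\item[Step-1] Draw sequences $X_1,\dots,X_t$ of $s$ random vertices each, and $m$ pairs $(u_r,v_r)$ of random vertices. For each $r\in[m]$, query $A(u_r,v_r)$, and query $A(u_r,x)$ and $A(v_r,x)$ for every entry $x$ of every $X_i$.
\item[Step-2] For each of the $K$ \emph{candidates} $g=g_{X_i,\sigma}$, where $i\in[t]$ and $\sigma\in\{-1,+1\}^s$, compute
\[
\zeta(g)=\frac1m\,\bigl|\{r\in[m]:A(u_r,v_r)=1,\ g(u_r)=g(v_r)\}\bigr| .
\]
\textsc{Accept} if some candidate has $\zeta(g)\le(2+\frac{3k}4)\eps$. Otherwise \textsc{Reject}.
\end{description}

Since $\ln(20K)=\Oh(\frac1{k\eps})$, we have $m=\Oh(\frac1{k^3\eps^2})$. This gives the three resource bounds.
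\begin{description}
\item[Sample Complexity:] $ts+2m=\Oh(\frac1{k^3\eps^2})$.
\item[Query Complexity:] $m(2ts+1)=\Oh(\frac1{k^5\eps^3})$.
\item[Time Complexity:] $\Oh(Kms)=2^{\Oh(\frac1{k\eps})}$.
\end{description}
It remains to prove completeness and soundness.

\section{Proof of Correctness of \alg}\label{sec:correct}

Once $X_1,\dots,X_t$ are fixed, so are the candidates, and each $\zeta(g)$ is an average of $m$ independent indicators with mean $\delta(g)$. We therefore record the following form of the Chernoff bound. This section uses $c=2$, and Appendix~\ref{sec:one} uses $c=1$.

\begin{obs}\label{obs:est}
Let $c\in\{1,2\}$, $K\ge1$ and $m\ge\frac{432}{k^2\eps}\ln(20K)$. Let $\zeta$ be the average of $m$ independent $[0,1]$-valued variables with mean $\mu$.
\begin{description}
\item[(i)] If $\mu\le(c+\frac k2)\eps$, then $\pr\bigl(\zeta>(c+\frac{3k}4)\eps\bigr)\le\frac1{20K}$.
\item[(ii)] If $\mu\ge(c+k)\eps$, then $\pr\bigl(\zeta\le(c+\frac{3k}4)\eps\bigr)\le\frac1{20K}$.
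\end{description}
\end{obs}

\begin{proof}
Let $\gamma=k/12$. As $\gamma(c+k)\le k/4$, we have $(1+\gamma)(c+\frac k2)\le c+\frac{3k}4\le(1-\gamma)(c+k)$. Lemma~\ref{lem:chernoff} bounds each probability by $\exp(-\gamma^2\eps m/3)\le\frac1{20K}$.
\end{proof}

\subsection{Proof of Completeness}

\begin{theo}\label{theo:complete}
If $\dbip(G)\le\eps n^2$, then \alg\ accepts with probability at least $\frac9{10}$.
\end{theo}

We first deduce this from the next lemma, and then prove the lemma. Write $f(X)$ for the labelling $(f(x_1),\dots,f(x_s))$.

\begin{lem}[Pair lemma]\label{lem:pair}
Let $f$ be any bipartition, let $X$ be a sequence of $s$ random vertices, and let $g=g_{X,f(X)}$. Then
\[
\E\,\delta(g)\le2\,\delta(f)+\frac8s .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:complete}]
Fix $f$ with $\delta(f)\le\eps$. The $t$ candidates $g_{X_i,f(X_i)}$ are independent, and by Lemma~\ref{lem:pair} each has $\E\,\delta\le(2+\frac k4)\eps$. By Markov's inequality, each has $\delta>(2+\frac k2)\eps$ with probability at most $\frac{2+k/4}{2+k/2}\le1-\frac k{10}$. So, except with probability $(1-\frac k{10})^t\le e^{-3}<\frac1{20}$, one of them has $\delta\le(2+\frac k2)\eps$. Condition on samples $X_1,\dots,X_t$ for which this happens. By Observation~\ref{obs:est}(i), that candidate makes the algorithm accept, except with probability at most $\frac1{20}$.
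\end{proof}

\subsection*{Proof of the pair lemma (Lemma~\ref{lem:pair})}

Let $a_vn$ be the number of neighbors of $v$ on its own side of $f$, and let $b_vn$ be the number on the other side. Then $\delta(f)=\frac1n\sum_va_v$. An edge that is monochromatic under $g$ but not under $f$ joins the two sides of $f$, and has an endpoint at which $g\ne f$. Since edges are counted twice,
\begin{equation}\label{eq:charge}
\E\,\delta(g)\le\delta(f)+\frac2n\sum_{v\in V}b_v\,\pr\bigl(g(v)\ne f(v)\bigr).
\end{equation}

Fix $v$ with $b_v>0$, and write $a=a_v$ and $b=b_v$. Continue $X$ to an infinite sequence of random vertices labelled by $f$. The gaps between successive neighbors of $v$ in this sequence have mean $\frac1{a+b}$. The labels of these neighbors are independent of the gaps and of each other. Each equals $f(v)$ with probability $\frac a{a+b}$ and $-f(v)$ with probability $\frac b{a+b}$. If $g(v)\ne f(v)$, then one of the following two events occurs.

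\begin{description}
\item[(a)] \emph{The first agreeing pair has label $f(v)$.} The two kinds of agreeing pair have probabilities in the ratio $a^2:b^2$. So this event has probability $\frac{a^2}{a^2+b^2}$.

\item[(b)] \emph{The first agreeing pair ends after position $s$.} Each pair agrees with probability $\frac{a^2+b^2}{(a+b)^2}\ge\frac12$. In expectation, $v$ therefore reads at most two pairs, that is, at most four neighbors, and so the first agreeing pair ends at expected position at most $\frac4{a+b}$. By Markov's inequality, this event has probability at most $\frac4{(a+b)s}$.
\end{description}

Using $2ab\le a^2+b^2$, we get
\[
b\,\pr\bigl(g(v)\ne f(v)\bigr)\le\frac{a^2b}{a^2+b^2}+\frac{4b}{(a+b)s}\le\frac a2+\frac4s .
\]
The bound $\frac a2+\frac4s$ holds trivially when $b=0$. Substituting in~\eqref{eq:charge} gives $\E\,\delta(g)\le\delta(f)+\delta(f)+\frac8s$. \qed

\subsection{Proof of Soundness}

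\begin{theo}\label{theo:sound}
If $\dbip(G)\ge(2+k)\eps n^2$, then \alg\ rejects with probability at least $\frac9{10}$.
\end{theo}

\begin{proof}
Fix $X_1,\dots,X_t$. Each candidate $g$ is a bipartition of $G$, so $\delta(g)\ge(2+k)\eps$. By Observation~\ref{obs:est}(ii) and a union bound over the $K$ candidates, the algorithm accepts with probability at most $\frac1{20}$.
\end{proof}

This completes the proof of Theorem~\ref{theo:tech}, and hence of Theorem~\ref{theo:main}.

\section{Conclusion}\label{sec:conclusion}

The pair lemma needs neither the optimality of $f$ nor any concentration of the votes. It bounds an expectation, and the following example shows why a worst-case bound over vertices with tied votes would not do.

\begin{rem}
Join a clique on $w$ vertices completely to an independent set on $w-1$ vertices, and let $f$ separate the two sets. A bipartition that splits the clique into parts of sizes $j\le w-j$ has at least $\binom j2+\binom{w-j}2+j(w-1)=\binom w2+j(j-1)$ monochromatic edges, so $f$ is optimal. Every clique vertex has equally many neighbors on the two sides, yet moving all of them triples the distance. The special bipartition lemma in the April 2022 arXiv version of~\cite{GMRS22} allows balanced vertices outside the sample to be placed arbitrarily. For large $w$, this example shows that its factor $2+\frac{k}{50}$ does not hold in that generality. The theorem itself is correct, as the proof above shows.
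\end{rem}

The authors of~\cite{GMRS22} asked whether every constant factor greater than $1$ can be reached with the same query complexity. Appendix~\ref{sec:one} shows that it can, using a different local rule. We do not know whether $\tOh(1/\eps^2)$ queries suffice, as they do without tolerance.

\appendix

\section{Algorithm for every factor greater than $1$}\label{sec:one}

Nothing in this appendix is needed for Theorem~\ref{theo:main} or Theorem~\ref{theo:tech}.

\begin{theo}\label{theo:one}
Let $\eps\in(0,1)$ and $k\in(0,1]$. A non-adaptive algorithm distinguishes $\dbip(G)\le\eps n^2$ from $\dbip(G)\ge(1+k)\eps n^2$, with probability at least $\frac9{10}$, using $\Oh(\frac1{k^4\eps^2})$ sampled vertices, $\Oh(\frac1{k^6\eps^3})$ queries and $2^{\Oh(\frac1{k^2\eps})}$ time.
\end{theo}

The idea is to replace an optimal bipartition gradually, as in the hybrid argument of~\cite{GGR98} and the greedy algorithm of~\cite{MS08}. The local rule is online gradient descent~\cite{Zin03} on an interval, and Lemma~\ref{lem:counter} is a two-expert regret bound of the kind proved in~\cite{LW94}.

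\paragraph{Fractional bipartitions:}
For $p,q:V\to[-1,1]$, put
\[
B(p,q):=\frac1{n^2}\sum_{u,v\in V}A(u,v)\,\frac{1+p(u)q(v)}2\in[0,1].
\]
This is symmetric and affine in each argument, and $B(f,f)=\delta(f)$ for a bipartition $f$. Rounding the values $p(v)$ independently to signs with mean $p(v)$ gives a bipartition whose expected $\delta$ is $B(p,p)$, because $G$ has no loops. Hence
\begin{equation}\label{eq:round}
B(p,p)\ge\delta^*:=\dbip(G)/n^2 .
\end{equation}

\paragraph{The counter rule:}
Fix an integer $h\ge1$ and let $\lambda=1+\frac1h$. On inputs $z_1,\dots,z_s\in\{-1,0,1\}$, a \emph{counter} starts at $y_1=1$, and $y_{i+1}$ is the point of $[-1,1]$ nearest to $y_i-2z_i/h$. Define the \emph{loss} $\ell(y,z)=|z|(1+yz)/2$.

\begin{lem}\label{lem:counter}
For each $y\in\{-1,+1\}$, we have $\sum_{i=1}^s\ell(y_i,z_i)\le\lambda\sum_{i=1}^s\ell(y,z_i)+h$.
\end{lem}

\begin{proof}
The counter stays on a grid that cuts $[-1,1]$ into $h$ intervals of length $2/h$. If it does not move at step $i$, then $z_i=0$ or $y_i=-z_i$, and the loss is zero. Otherwise it crosses one interval $[w-\frac2h,w]$. The loss is $\frac{1+w}2$ going down and $\frac{1-w}2+\frac1h$ going up, and these add up to $\lambda$.

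The crossings of an interval alternate in direction, so all but at most one of them can be matched into opposite pairs. Each pair contains one step with $z_i=y$, and $\sum_i\ell(y,z_i)$ is the number of steps with $z_i=y$. There are at most $h$ unmatched crossings, each with loss at most $1$.
\end{proof}

Given $X\in V^s$ and $\sigma\in\{-1,0,1\}^s$, let each vertex $v$ run a counter on the inputs $z_i=A(v,x_i)\sigma_i$. Let $p_i(v)$ be its value $y_i$, and put $p_{X,\sigma}=\frac1s\sum_{i=1}^sp_i$. Note that $p_i$ depends only on the pairs $(x_j,\sigma_j)$ with $j<i$.

\begin{lem}\label{lem:hybrid}
For every bipartition $f$ and a sequence $X$ of $s$ random vertices,
\[
\E\,\min_\sigma B(p_{X,\sigma},p_{X,\sigma})\le\lambda^2\delta(f)+\frac{2h+3}s .
\]
\end{lem}

\begin{proof}
It suffices to prove the bound for a random $\sigma$, which we generate together with $X$ in $s$ rounds. In round $i$, draw the random vertex $x_i$. Independently, choose $q=p_j$ with probability $\frac1{\lambda s}$ for each $j<i$, or $q=f$ with probability $\frac{s-i}s$, and let $\sigma_i$ be a random sign with mean $q(x_i)$. With the remaining probability, let $\sigma_i=0$. If $p:V\to[-1,1]$ is determined by the earlier rounds, then
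\[
\E\Bigl[\frac1n\sum_v\ell\bigl(p(v),A(v,x_i)\sigma_i\bigr)\Bigm|\text{earlier rounds}\Bigr]
=\frac1s\Bigl(\frac1\lambda\sum_{j<i}B(p,p_j)+(s-i)B(p,f)\Bigr).
\]
Put $P=\E\sum_{1\le j<i\le s}B(p_i,p_j)$ and $M=\E\sum_{i=1}^s(s-i)B(p_i,f)$. Apply Lemma~\ref{lem:counter} at each vertex $v$ with $y=f(v)$, average over $v$, take expectations and multiply by $s$. The identity above, with $p=p_i$ on the left and $p=f$ on the right, gives
\[
\frac P\lambda+M\le\lambda\Bigl(\frac M\lambda+\binom s2\delta(f)\Bigr)+hs .
\]
The terms $M$ cancel, leaving $P\le\lambda^2\binom s2\delta(f)+(h+1)s$. Finally, $B(p_i,p_i)\le1$ for each $i$, so $\E\,B(p_{X,\sigma},p_{X,\sigma})\le(2P+s)/s^2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:one}]
Set $h=\lceil240/k\rceil$, $s=\lceil400h/(k\eps)\rceil$, $K=3^s$ and $m=\lceil\frac{432}{k^2\eps}\ln(20K)\rceil$. Perform Step-1 of \alg\ with a single sequence $X$. Accept if one of the $K$ candidates $p=p_{X,\sigma}$ satisfies
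\[
\frac1m\sum_{r=1}^mA(u_r,v_r)\,\frac{1+p(u_r)p(v_r)}2\le\Bigl(1+\frac{3k}4\Bigr)\eps ,
\]
and reject otherwise. The algorithm samples $s+2m$ vertices, makes $m(2s+1)$ queries and takes $\Oh(Kms)$ arithmetic operations, which gives the stated bounds. For fixed $X$, the left side is an average of $m$ independent $[0,1]$-valued variables with mean $B(p,p)$.

If $\delta^*\ge(1+k)\eps$, then~\eqref{eq:round}, Observation~\ref{obs:est}(ii) and a union bound show that the algorithm accepts with probability at most $\frac1{20}$.

Suppose that $\delta^*\le\eps$. The variable $\min_\sigma B(p_{X,\sigma},p_{X,\sigma})-\delta^*$ is nonnegative by~\eqref{eq:round}. By Lemma~\ref{lem:hybrid} with an optimal $f$, its expectation is at most $\frac{3\eps}h+\frac{5h}s\le\frac{k\eps}{40}$. By Markov's inequality, except with probability at most $\frac1{20}$, some candidate has $B(p,p)\le(1+\frac k2)\eps$. By Observation~\ref{obs:est}(i), that candidate makes the algorithm accept, except with probability at most $\frac1{20}$.
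\end{proof}

\section{Large Deviation Inequalities}\label{sec:prob}

\begin{lem}[Chernoff bound, see~{\cite[Chapter 1]{DP09}}]\label{lem:chernoff}
Let $Y$ be a sum of independent $[0,1]$-valued random variables, and let $0<\gamma<1$ and $\nu>0$.
\begin{description}
\item[(i)] If $\E\,Y\le\nu$, then $\pr\bigl(Y\ge(1+\gamma)\nu\bigr)\le\exp(-\gamma^2\nu/3)$.
\item[(ii)] If $\E\,Y\ge\nu$, then $\pr\bigl(Y\le(1-\gamma)\nu\bigr)\le\exp(-\gamma^2\nu/3)$.
\end{description}
\end{lem}

\end{document}
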